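# Final State Photon Radiation in $Z$ Boson Production at ${\cal O}(\alpha^2)$ in Closed Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the complete ${\cal O}(\alpha^2)$ photonic final state corrections to the di-lepton invariant mass distribution in $\gamma^*,Z$ production. Two photon emission, real-virtual and two-loop terms are included, dropping only contributions which vanish with the lepton mass. The result follows from a crossing relation between initial and final state radiation, which we derive for massive leptons. Its integral reproduces the two-lepton cut of the three-loop photon spectral density. Closed formulae for the fraction of $Z$ decays with two photons and for the mean squared di-lepton mass are also given.

## I. Introduction

The $Z$ resonance anchors the precision electroweak program at hadron colliders, and it is the reference against which $W$ mass measurements are calibrated or validated. Photons radiated by the decay leptons move the observed peak by hundreds of MeV [1]. An accuracy of a few MeV therefore calls for control of this radiation at second order in $\alpha$.

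Baur and Stelzer [2] integrated the tree level two photon matrix elements numerically, with finite lepton masses. They found large distortions of the di-lepton mass spectrum, and compared the two photon event fraction $P_2$ with the estimate $P_1^2/2$ built from the one photon fraction. Soft and virtual corrections were left open.

Multiple emission has since been implemented in logarithmic approximations [3], and second order QED corrections are available in Monte Carlo programs [4,5]. In analytic form, the first order corrections are known (see Ref. [6] for recent work), and the mass logarithms at higher orders follow from collinear factorization [7]. The massless NNLO coefficient functions for two identified particles have just been obtained [8]. Folded with the fragmentation functions of Ref. [9], they would give a spectrum which includes four-lepton final states and does not resolve the number of photons. To our knowledge, the final state counterpart of the ${\cal O}(\alpha^2)$ initial state radiator of $e^+e^-$ annihilation [10,11] has not been given.

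In this paper we derive it. The result

- combines all real, soft and virtual photonic corrections,
- contains the non-logarithmic ${\cal O}(\alpha^2)$ term,
- holds on and off resonance, for any order of QCD in the production process,
- and needs no numerical integration over photon momenta.

Crossing between space-like and time-like processes goes back to Drell, Levy and Yan, and is known to require care with $\pi^2$ terms [12]. It has been used for Drell-Yan and di-hadron production near threshold [13], for massless di-hadron cross sections [8], and for bremsstrahlung amplitudes [14]. Here we show that, for massive leptons, it applies to the integrated and real-valued radiator through ${\cal O}(\alpha^2)$. The one term which could spoil it is suppressed by a Ward identity.

Section II contains this derivation. In Sec. III we give the explicit results and test them against an independent three-loop calculation [15]. Section IV summarizes.

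## II. Crossing of the Phase Space Integral

Consider a vector current of momentum $Q$ coupled to a lepton of mass $m$. By photonic corrections we mean all diagrams with one open lepton line and no fermion loops. Let $p_{1,2}$ be the lepton momenta, $P=p_1+p_2$, and $K$ the total photon momentum. Then $Q=P+K$ for the decay of the current, and $Q=P-K$ for $\ell^+\ell^-$ annihilation into it. We set

$$s=P^2,\qquad t=\frac{Q^2}{s}-1,\qquad L=\ln\frac{s}{m^2},\qquad \beta(s)=\sqrt{1-4m^2/s},$$

and define, for the decay (upper sign, $t\ge0$) and for annihilation (lower sign, $t\le0$),

$$r_\pm(t)=\frac{s}{|M_B(s)|^2}\sum_n\frac1{n!}\int\prod_{i=1}^n\frac{d^3k_i}{(2\pi)^32k_i^0}\,|M_n|^2\,\delta\big((P\pm K)^2-s(1+t)\big).\tag{1}$$

Spins are summed, the current indices are contracted with $-g_{\mu\nu}$, and $|M_B(s)|^2\propto s+2m^2$ is the Born term.

The initial state radiator is $R_I(x)=r_-(x-1)$. In the decay one integrates over $P$ at fixed $Q$ instead. An invariant function of $P$ and $Q$ depends only on their masses and relative velocity, so $\int d^4P\,\delta(P^2-s)$ equals $s/Q^2$ times the corresponding integral over $Q$. With $z=s/Q^2$, the final state radiator is therefore

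$$R_F(z)\equiv\frac1{\Gamma_B}\frac{d\Gamma}{dz}=\frac{\beta(s)|M_B(s)|^2}{\beta(Q^2)|M_B(Q^2)|^2}\,r_+\!\Big(\frac1z-1\Big).\tag{2}$$

The prefactor tends to $z$ for $m\to0$. We shall show that, through ${\cal O}(\alpha^2)$,

$$r_+(t)=-{\rm Re}\;r_-(t+i0)+{\cal O}\!\left(\alpha^2\frac{m}{\sqrt s}L\right),\tag{3}$$

uniformly in any range $0<t\le t_{max}$. The continuation is made at fixed $s$ and $m$, along the real axis and passing above $t=0$.

We begin with the tree level emission of any number $n$ of photons. In the rest frame of $P$, write $\pm k_i=\frac12\tau\sqrt s\,n_i$ with $\sum n_i^0=1$, so that $\tau$ has the sign of $t$. We require $n_i^0\ge\delta$ to exclude soft photons. With $\eta=(\sum n_i)^2\in[0,1]$, the delta function imposes $t=\tau+\eta\tau^2/4$. In both processes the physical root is

$$\tau=\frac{2t}{1+\sqrt{1+\eta t}}.$$

The squared matrix element is the same rational function of $\tau$ in both cases, and the radial measure is $|\tau|^{2n-1}d|\tau|$. Hence

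$$r_\pm^{(n)}(t)=\pm\int d\Omega\,\frac{\tau^{2n-1}|M_n|^2}{\sqrt{1+\eta t}},\tag{4}$$

where $d\Omega$ is a $t$-independent measure on the compact set of the $n_i$.

A lepton propagator adjacent to a subset $J$ of the photons has the denominator $\tau(c_J+\tau d_J)$, with $c_J>0$ and $d_J\ge0$. This cannot vanish for complex $\tau$, and $\tau$ is complex whenever $t$ is. It cannot vanish at a physical $t\neq0$ either, because the lepton is stable. The integral in Eq. (4) is thus one analytic function on the plane cut along $t\le-1$, apart from a pole at $t=0$. This gives Eq. (3) for all $n$, without remainder.

If one of two photons lies below the cut $\delta$, the cross section is $r^{(1)}_\pm$ times the eikonal integral [16]. That factor is the same in both processes, and it is linear in $\ln(\delta|t|)$. Since ${\rm Re}\ln(-t-i0)=\ln t$, Eq. (3) holds again. The region $|t|<\epsilon$, $\epsilon\to0$, involves only the elastic form factors at $s$ and the eikonal current of $p_1$ and $p_2$. Its integral is identical for $r_+$ and $r_-$.

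There remains the one-loop correction to single photon emission. It is proportional to $|t|\int d\cos\theta\;{\rm Re}\,I$, where $I=\sum M^\dagger_{tree}M_{loop}$. The invariants are

$$u_j=2p_j\cdot k=t\,\hat u_j,\qquad \hat u_{1,2}=\frac s2(1\mp\beta\cos\theta),\qquad Q^2=s+u_1+u_2,$$

with $k$ now standing for $\pm k$. A positive ${\rm Im}\,t$ gives $u_1$, $u_2$ and $Q^2$ their Feynman prescriptions simultaneously. Therefore $I$ is analytic in the upper half plane, and its boundary values describe the two processes.

The function $r_-$, however, contains only ${\rm Re}\,I=I-iB$, where $B$ is the absorptive part for $t<0$. The error in Eq. (3) is determined by the imaginary part which $B$ acquires when continued to $t>0$.

For $t<0$ there are two-lepton cuts in the $s$ and $Q^2$ channels only. On the $s$ channel cut, the cut momenta $q_j$ do not depend on $t$ and the uncut lepton propagators are $1/(2q_j\cdot k)$. With a photon mass as infrared regulator, this cut is a Laurent polynomial in $t$ with real coefficients. It stays real.

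The $Q^2$ cut, $q_1+q_2=Q$, consists of two mirror terms. In the first, $B_1$, the real photon leaves line 1, and a photon of momentum $h=q_2-p_2$ is exchanged. The vertex and box diagrams combine into $W^\mu/h^2$, with

$$W^\mu=\bar u(p_1)\,C^\nu(\not q_1+m)\,\gamma^\mu\,(m-\not q_2)\gamma_\nu v(p_2),$$

$$C^\nu=\frac{\not\varepsilon(\not p_1+\not k+m)\gamma^\nu}{u_1}-\frac{\gamma^\nu(\not q_1-\not k+m)\not\varepsilon}{2q_1\cdot k}.\tag{5}$$

In the rest frame of $Q$ we trade the angle between $q_2$ and $p_2$ for $w=-h^2$. Let $G(w,t)$ be the azimuthal average of $\sum M^\dagger_{tree}W$, and let $\sigma=s+u_2$ and $\Delta=\sigma^2-4m^2Q^2$. Then

$$B_1\propto\frac1{\sqrt\Delta}\int_{w_-}^{w_+}\frac{dw}{w}\,G(w,t),\qquad w_+w_-=\frac{m^2u_1^2}{Q^2}.\tag{6}$$

This integral is real and analytic for real $t$ of either sign. At $t=0$, both $t^2G$ and $w_+$ are analytic, while $w_-\propto t^2$. Subtracting $G(0,t)$ under the integral shows that the only branch point there comes from $-G(0,t)\ln t^2$. After continuation,

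$${\rm Im}\,B_1\propto\frac{2\pi}{\sqrt\Delta}\,G(0,t).\tag{7}$$

To bound $G(0,t)$ we set $s=1$ and work with components in the rest frame of $Q$. For small $m$, all constants below depend only on $t_{max}$. At $w=0$ the conditions $h^2=h\cdot p_2=0$ and $2h\cdot Q=u_1$ give

$$h=\xi\,(p_2+\rho),\qquad \xi=\frac{u_1\sigma}{\Delta},\qquad \rho=-\frac{2m^2}{\sigma}Q+\rho_\perp .$$

Here $\rho_\perp$ is an imaginary transverse vector of modulus $m\sqrt\Delta/\sigma$. Thus $\rho={\cal O}(m)$, $h={\cal O}(u_1)$, and $2q_1\cdot k=u_1[1/\sigma+{\cal O}(m)]$.

The Compton amplitude obeys $h_\nu\,\bar uC^\nu(\not q_1+m)=0$. Dropping terms proportional to $h_\nu$, we find

$$(m-\not q_2)\gamma_\nu v=-(2p_{2\nu}+2h_\nu-\gamma_\nu\not h)\,v\;\to\;\big[2\rho_\nu+\xi\gamma_\nu(\not\rho-m)\big]v={\cal O}(m).\tag{8}$$

We must still exclude that a soft or collinear enhancement compensates this factor. Between $\bar u(p_1)$ and $\not q_1+m$,

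$$C^\nu=\frac{u_1\,\varepsilon\cdot h-2(\varepsilon\cdot p_1)(h\cdot k)}{u_1\;q_1\cdot k}\,\gamma^\nu-\frac{\not k\not\varepsilon\gamma^\nu}{u_1}-\frac{\gamma^\nu\not\varepsilon\not k}{2q_1\cdot k}.\tag{9}$$

Choose $\varepsilon$ spatial and transverse, and write $p_1=yk+g$ with $y=p_1^0/k^0\sim1/t$. Then $|\vec g|^2+m^2=yu_1$, so $g$, $m$ and $\varepsilon\cdot p_1$ are ${\cal O}(\hat u_1^{1/2})$. The Dirac equation and $q_1=(y+1)k+g-h$ give

$$\bar u\not k=\frac{\bar u\,(m-\not g)}{y},\qquad \not k(\not q_1+m)=\frac{(m-\not g+\not h)(\not q_1+m)}{y+1},$$

and both are ${\cal O}(t\,\hat u_1^{1/2})$. Since $h\cdot k={\cal O}(tu_1)$, each term of Eq. (9) contributes ${\cal O}(\hat u_1^{-1/2})$.

The same estimates yield $M_{tree}={\cal O}\big(t^{-1}(\hat u_1\hat u_2)^{-1/2}\big)$. Using $\hat u_j\ge m^2$,

$$t\int d\cos\theta\,|G(0,t)|\le{\rm const}\times m\int_{m^2}^{1}\frac{d\hat u_1}{\hat u_1\sqrt{1-\hat u_1}}={\cal O}(mL).\tag{10}$$

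The mirror term obeys the same bound. This establishes Eq. (3).

Finally, the expansion in $m$ may be made before the continuation, because no singularity approaches the path as $m\to0$. Take a fixed small half circle around $t=0$, followed by the positive axis. At tree level $d_J\le c_J$, as follows from $K_J^2\le(K_J^0)^2-\beta^2(K_J^z)^2$ and $\sum n_i^0=1$. Near the path, $|c_J+\tau d_J|/c_J$ is therefore bounded above and below independently of $m$, and the collinear power counting is uniform in $t$. At one loop, $I$ and $B$ consist of logarithms and dilogarithms [17]. Their branch points other than $t=0$, at $Q^2=0$, $Q^2=4m^2$ and $\Delta=0$, stay a finite distance from the path for all $\theta$. Up to terms which vanish with $m$, we arrive at

$$R_F(z)=-z\,{\rm Re}\,R_I(1/z+i0),\qquad z<1,\tag{11}$$

at fixed $L$, with equal endpoint terms.

## III. $\ell^+\ell^-$ and $\ell^+\ell^-\gamma\gamma$ Production at Hadron Colliders

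After integration over the decay at fixed $s=m^2(\ell\ell)$, the leptonic tensor depends only on $Q$ and is proportional to the Born tensor. For photonic corrections, vector and axial currents give the same radiator up to power corrections [11]. Final state radiation thus modifies the hadronic cross section according to

$$\frac{d\sigma}{ds}=\int_s\frac{dQ^2}{Q^2}\,\frac{d\sigma_0}{dQ^2}\,R_F\!\left(\frac{s}{Q^2}\right),\tag{12}$$

where $\sigma_0$ includes $\gamma^*$ and $Z$ exchange and any QCD corrections.

We expand in $a=\alpha/\pi$, $R=\delta(1-z)+aR^{(1)}+a^2R^{(2)}$, and abbreviate

$$\bar z=1-z,\quad p=\frac{1+z^2}{1-z},\quad l=\ln z,\quad \bar l=\ln\bar z,\quad D={\rm Li}_2(\bar z),\quad T={\rm Li}_3(\bar z),\quad S=S_{1,2}(\bar z).$$

In initial state formulae the same symbols denote functions of $x$.

Our input is Eqs. (28) and (80) of Ref. [11]. With $U=\frac32L-2+2\zeta_2$, the region within $\epsilon$ of the endpoint contributes $1+aV_1+a^2V_2$, where

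$$\begin{aligned}V_1={}&2(L-1)\ln\epsilon+U,\\
V_2={}&2(L-1)^2\ln^2\epsilon+2(L-1)U\ln\epsilon+\big(\tfrac98-2\zeta_2\big)L^2+\big(-\tfrac{45}{16}+\tfrac{11}2\zeta_2+3\zeta_3\big)L\\&+\tfrac{19}4+\big(\tfrac38-6\ln2\big)\zeta_2-\tfrac92\zeta_3-\tfrac65\zeta_2^2.\end{aligned}\tag{13}$$

For $x<1-\epsilon$ one has $R_I^{(1)}=p(L-1)$. After eliminating ${\rm Li}_3(x)=\zeta_3-S+\zeta_2l-lD-\frac12l^2\bar l$, the second order term reads

$$\begin{aligned}R_I^{(2)}={}&p(L-1)\big[2(L-1)\bar l+U\big]+L^2\big[-pl+\tfrac12(1+x)l-\bar x\big]\\
&+L\big[p\big(D+l\bar l+\tfrac72l-\tfrac12l^2\big)+\tfrac14(1+x)l^2-l+\tfrac72-3x\big]\\
&+p\big[\tfrac12l^2\bar l+\tfrac12lD-\tfrac16l^3+\zeta_2l\big]+(1+x)\big[\tfrac32T-2S-\bar lD\big]+x\bar l^{\,2}+\bar x\bar l\\
&-\frac{2+6x-3x^2}{2\bar x}\,l\bar l-\frac{9+19x-13x^2}{6\bar x}\,D+\frac{12-33x+51x^2-51x^3+13x^4}{12\bar x^3}\,l^2\\
&-\frac{6+3x+26x^2-27x^3}{6\bar x^2}\,l+\tfrac{10}3x\zeta_2-\frac{6+x-3x^2}{6\bar x}.\end{aligned}\tag{14}$$

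Under Eq. (11), a rational coefficient $c(x)$ becomes $-z\,c(1/z)$, and

$$l\to-l,\quad \bar l\to\bar l-l-i\pi,\quad D\to-D-\tfrac12l^2,\quad S\to S-\tfrac16l^3,\quad T\to S-T+lD+\tfrac16l^3.\tag{15}$$

The last three rules are verified by differentiating and comparing at $z=1$. The $i\pi$ affects the real part only through $x\bar l^{\,2}$.

We obtain $R_F^{(1)}=p(L-1)$, the familiar first order spectrum, and our main result,

$$\boxed{R_F^{(2)}=p(L-1)\big[2(L-1)(\bar l-l)+U\big]+L^2Y_2+LY_1+Y_0}\tag{16}$$

with

$$\begin{aligned}Y_2={}&pl+\tfrac12(1+z)l-\bar z,\\
Y_1={}&-p\big(D+l\bar l+\tfrac72l\big)-\tfrac14(1+z)l^2-zl+3-\tfrac72z,\\
Y_0={}&p\big[\tfrac12l^2\bar l+\tfrac12lD-\tfrac1{12}l^3-\zeta_2l\big]+(1+z)\big[\tfrac32T+\tfrac12S-\big(\bar l+\tfrac12l\big)D-\tfrac12l^2\bar l-\tfrac1{12}l^3\big]\\
&-\bar l^{\,2}+\bar z\bar l+\Big(\frac5{2\bar z}-2-z\Big)l\bar l+\Big(\frac5{2\bar z}-\frac{14}3-\frac{3z}2\Big)D+\Big(\frac3{4\bar z}+\frac5{12}-\frac{3z}4\Big)l^2\\
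&+\Big(\frac{25}{3\bar z}-\frac72\Big)l+\frac83\zeta_2+\frac76+z-\frac2{3\bar z}\Big(1+\frac l{\bar z}\Big)^2.\end{aligned}\tag{17}$$

This holds for $z<1-\epsilon$, with the endpoint terms of Eq. (13). Note that $L$ is built from the observed di-lepton mass: $L=\Lambda+l$, where $\Lambda=\ln(Q^2/m^2)$.

The total rate provides a stringent test. We integrate at fixed $\Lambda$ using Table I, omitting the $\ln\epsilon$ terms, which cancel against Eq. (13). At first order we recover $3/4$. At second order, $\int_0^1Y_0\,dz=\frac{77}{16}-\frac{87}8\zeta_2+\frac{19}2\zeta_3+\frac{17}{10}\zeta_2^2$, and the whole of Eq. (16) integrates to

$$\big(2\zeta_2-\tfrac98\big)\Lambda^2+\big(\tfrac{19}{16}-4\zeta_2-4\zeta_3\big)\Lambda+\tfrac{205}{32}-\tfrac{33}8\zeta_2+\tfrac72\zeta_3+\tfrac{31}{10}\zeta_2^2.$$

Adding $V_2$ gives

$$\int_0^1R_F^{(2)}dz=\big(-\tfrac{13}8+\tfrac32\zeta_2-\zeta_3\big)\Lambda+\tfrac{357}{32}-\tfrac{15}4\zeta_2-6\zeta_2\ln2-\zeta_3+\tfrac{19}{10}\zeta_2^2.\tag{18}$$

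This must equal the two-lepton cut of the quenched three-loop photon spectral density, normalized to lowest order. That quantity was computed from cut master integrals in Ref. [15]. The term linear in the number of flavors in its Eq. (3.7) is, in our normalization,

$$\frac1{1440}\Big[16065-900\pi^2+76\pi^4-1440\pi^2\ln2-1440\zeta_3+\big(-2340+360\pi^2-1440\zeta_3\big)\Lambda\Big].$$

All eight coefficients agree with Eq. (18). The comparison tests the continuation, including its $\pi^2$ term, as well as the non-logarithmic part of Ref. [11]. The remaining $\Lambda$ dependence cancels against four-lepton final states [15].

We now turn to the quantity studied in Ref. [2], the tree level rate for two photons above a threshold $E_0$. By Eq. (4), it crosses separately. For a threshold $\epsilon=2E_0/\sqrt s$ in the rest frame of $P$, Eq. (79) of Ref. [11], which agrees with Ref. [10], gives

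$$\begin{aligned}R_I^{\gamma\gamma}/a^2={}&2p(L-1)^2(\bar l-\ln\epsilon)+L^2\big[\tfrac12(1+x-p)l-\bar x\big]+L\big[(p-x)l+\tfrac72\bar x+\tfrac14(1+x)l^2\big]\\
&-p\big[S+\tfrac12lD+\tfrac32l^2-\big(\tfrac76+\zeta_2\big)l\big]-\tfrac12(1+x)(T+2S)-\tfrac23x\zeta_2-\tfrac16(3+4x)D\\
&-\tfrac16(10-25x)l+\frac{2l^2}{\bar x^2}-\tfrac1{12}(3+28x)l^2+\tfrac12\bar x-\frac{2x}{3\bar x}\Big(1+\frac l{\bar x}\Big)^2.\end{aligned}\tag{19}$$

For a decay, the threshold is more naturally imposed in the boson rest frame. The frame dependent part of the soft photon integral is, for small $m$ [18],

$$a\Big\{\sum_j\Big[\ln\frac{2E_j}m-\ln^2\frac{2E_j}m\Big]-{\rm Li}_2\Big(1-\frac{4E_1E_2}s\Big)\Big\},$$

where $E_j$ are the lepton energies. With one hard photon, their fractions $x_j=2E_j/\sqrt{Q^2}$ in the boson frame are $x_1=1-\bar zv$ and $x_2=1-\bar z(1-v)$, with $0<v<1$. Put $\chi=\bar z^2v(1-v)/z$. The change of frame then adds $a\,[\phi(v)-\frac12l^2]$ to the soft factor, where

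$$\phi=-(L-1)\ln(1+\chi)-{\rm Li}_2(-\chi)-\sum_j\ln x_j\ln\frac{x_j}z .$$

Away from $v=0,1$ the one photon distribution is $a\,[\,p/(2v(1-v))-\bar z\,]$. Its full integral, including mass terms, is $ap(L-1)$. Since $\phi$ vanishes at $v=0,1$, the massless form suffices for integrating it. For the three functions $\big(\ln(1+\chi),\,-{\rm Li}_2(-\chi),\,\sum_j\ln x_j\ln(x_j/z)\big)$ one finds

$$\int_0^1\frac{dv}{2v(1-v)}:\quad \tfrac12l^2,\qquad 2S-\tfrac16l^3,\qquad 4S+2lD+\tfrac16l^3,$$

$$\int_0^1dv:\quad -\kappa,\qquad 2\kappa+\tfrac12l^2,\qquad 2\kappa,$$

with $\kappa=2+(1+z)l/\bar z$. Whatever is added below the threshold is lost above it. The two photon spectrum therefore changes by

$$a^2\Big\{(L-1)\big(pl^2+\bar z\kappa\big)+p\big(2S+2lD+\tfrac13l^3\big)+\tfrac12\bar zl^2\Big\}.$$

We add this to the continuation of Eq. (19). With $L_0=\ln(\sqrt{Q^2}/2E_0)$ we have $\ln\epsilon=-L_0-\frac12l$. For $\bar z\gg e^{-L_0}$ the result is

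$$R_F^{\gamma\gamma}=a^2\big[(L-1)^2H_2+(L-1)H_1+H_0\big],\tag{20}$$

$$\begin{aligned}H_2={}&2p(\bar l+L_0)+\tfrac12(1+z-p)l-\bar z,\\
H_1={}&pl^2-\tfrac14(1+z)l^2+(1+2z)l+\tfrac72\bar z,\\
H_0={}&p\big[S+\tfrac32lD+\tfrac14l^3-\zeta_2l\big]+\tfrac12(1+z)\big[3S-T+lD-\tfrac16l^3\big]-\tfrac16(4+3z)D\\
&+\Big(\frac1{\bar z}-\frac56+\frac{5\bar z}4\Big)l^2+\Big(\frac92-\frac2{3\bar z}-\frac{\bar z}2\Big)l+\frac23(1+\zeta_2)+3\bar z-\frac2{3\bar z}\Big(1+\frac l{\bar z}\Big)^2.\end{aligned}$$

Close to the endpoint both photons are soft, and $\bar l+L_0$ must be replaced by $\ln(\bar ze^{L_0}-1)$ for $\bar z>2e^{-L_0}$. Relative to integrating Eq. (20) over $\bar z>e^{-L_0}$, this adds $-2\zeta_2a^2b^2$, where $b=\Lambda-1$. The one photon fraction is $P_1=a\big[(2L_0-\frac32)b+\frac54-2\zeta_2\big]$, and Table I yields

$$\begin{aligned}P_2=\frac{P_1^2}2+a^2\Big\{&\big(\tfrac58-\zeta_2\big)b^2+\big[\big(\tfrac52-4\zeta_2\big)L_0+8\zeta_3+3\zeta_2-\tfrac{107}{16}\big]b\\&+\big(8\zeta_3-\tfrac92\big)L_0+\tfrac{177}{16}-\tfrac{15}8\zeta_2-\zeta_3-\tfrac{57}{10}\zeta_2^2\Big\}.\end{aligned}\tag{21}$$

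Only terms which vanish with $m$ or $E_0$ are omitted. At $Q^2=M_Z^2$ and $E_0=1$ GeV, Eq. (21) lies below $P_1^2/2$ by 7% for electrons and 9% for muons. These values involve no lepton cuts, unlike the fractions tabulated in Ref. [2].

Another consequence of Eq. (16) is the mean of $z=m^2(\ell\ell)/Q^2$. Using Table I again,

$$\int_0^1\bar zR_F\,dz=a\big(\tfrac43\Lambda-\tfrac{22}9\big)+a^2\Big[-\tfrac89\Lambda^2+\big(\tfrac{62}9-\tfrac83\zeta_2\big)\Lambda-\tfrac{16759}{1296}+\tfrac{46}9\zeta_2+\tfrac{20}3\zeta_3\Big].$$

Normalizing to the photonic rate, we obtain

$$\ln\langle z\rangle=-a\big(\tfrac43\Lambda-\tfrac{22}9\big)+a^2\Big[\big(\tfrac83\zeta_2-\tfrac{71}{27}\big)\Lambda+\tfrac{10511}{1296}-\tfrac{46}9\zeta_2-\tfrac{20}3\zeta_3\Big].\tag{22}$$

For muons at the $Z$ pole, the $a^2\Lambda$ term raises the root mean square di-lepton mass by about 6 MeV, and the non-logarithmic term lowers it by about 2 MeV. These numbers refer to the entire spectrum. The shift in a fit restricted to the peak region will differ.

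The absence of $\Lambda^2$ in Eq. (22) reflects collinear factorization [7,19], which we take from the literature. Since the coupling does not run in the photonic sector, factorization makes the logarithm of each moment $\tilde R(N)=\int_0^1z^{N-1}R_F\,dz$ linear in $\Lambda$. Hence

$$\tilde R(N)=\exp\Big\{a\tilde R^{(1)}+a^2\Big[\tilde R^{(2)}-\tfrac12\big(\tilde R^{(1)}\big)^2\Big]+{\cal O}(a^3\Lambda)\Big\}.\tag{23}$$

With Eqs. (13) and (16), this contains the complete second order result together with the terms $a^n\Lambda^n$ and $a^n\Lambda^{n-1}$ for all $n$.

## IV. Summary and Conclusions

We have shown that the photonic radiators for $\ell^+\ell^-$ annihilation and for decay into $\ell^+\ell^-$ are related by analytic continuation through ${\cal O}(\alpha^2)$. At tree level the relation is exact for any lepton mass and any number of photons. At one loop it is violated by a single term, which a Ward identity suppresses by a power of the lepton mass.

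Applied to the known initial state radiator, the relation gives the complete second order photonic final state correction to the di-lepton mass spectrum, Eq. (16). This supplies in closed form the soft and virtual corrections left open in Ref. [2], and its integral agrees exactly with an independent three-loop calculation. The estimate $P_2\approx P_1^2/2$ is replaced by Eq. (21).

The formulae apply to bare leptons without acceptance cuts. They do not include lepton pair emission, initial state radiation or initial-final interference. They also do not cover $W$ production, where the photonic corrections cannot be separated from the weak ones in the same way. Within this scope they can be used directly in line shape calculations, and they provide an analytic benchmark for the generators used in $W$ and $Z$ mass measurements.

## References

[1] U. Baur, S. Keller and W. K. Sakumoto, Phys. Rev. D **57**, 199 (1998).

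[2] U. Baur and T. Stelzer, Phys. Rev. D **61**, 073007 (2000).

[3] C. M. Carloni Calame, G. Montagna, O. Nicrosini and M. Treccani, JHEP **05**, 019 (2005); P. Golonka and Z. Wąs, Eur. Phys. J. C **45**, 97 (2006).

[4] F. Krauss, J. M. Lindert, R. Linten and M. Schönherr, arXiv:1809.10650.

[5] P. Banerjee, T. Engel, A. Signer and Y. Ulrich, arXiv:2007.01654; S. Kollatzsch and Y. Ulrich, arXiv:2210.17172.

[6] R. Balsach, G. Marinelli and F. J. Tackmann, arXiv:2612.11889.

[7] E. A. Kuraev and V. S. Fadin, Sov. J. Nucl. Phys. **41**, 466 (1985); B. Mele and P. Nason, Nucl. Phys. B **361**, 626 (1991).

[8] T. Bruschke *et al.*, arXiv:2612.17186; see also L. B. Chen, W. L. Ju, H. Xing and T. Z. Yang, arXiv:2611.35668.

[9] K. Melnikov and A. Mitov, Phys. Rev. D **70**, 034027 (2004).

[10] F. A. Berends, W. L. van Neerven and G. J. H. Burgers, Nucl. Phys. B **297**, 429 (1988).

[11] J. Blümlein, A. De Freitas, C. G. Raab and K. Schönwald, Nucl. Phys. B **956**, 115055 (2020), arXiv:2003.14289.

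[12] S. D. Drell, D. J. Levy and T. M. Yan, Phys. Rev. **187**, 2159 (1969); A. Mitov, S. Moch and A. Vogt, Phys. Lett. B **638**, 61 (2006); H. Chen, T. Z. Yang, H. X. Zhu and Y. J. Zhu, arXiv:2006.10534.

[13] G. Sterman and W. Vogelsang, Phys. Rev. D **74**, 114002 (2006).

[14] S. Jadach, M. Melles, B. F. L. Ward and S. A. Yost, hep-ph/0109279.

[15] A. I. Onishchenko, arXiv:2212.03502.

[16] D. R. Yennie, S. C. Frautschi and H. Suura, Ann. Phys. **13**, 379 (1961).

[17] W. Beenakker and A. Denner, Nucl. Phys. B **338**, 349 (1990).

[18] G. 't Hooft and M. Veltman, Nucl. Phys. B **153**, 365 (1979); A. Denner, Fortsch. Phys. **41**, 307 (1993).

[19] G. Altarelli, R. K. Ellis, G. Martinelli and S. Y. Pi, Nucl. Phys. B **160**, 301 (1979).

**TABLE I.** The non-elementary integrals over $0<z<1$ used in Sec. III, with $\zeta_4=\frac25\zeta_2^2$. In addition, $\int l^k/\bar z=(-1)^kk!\,\zeta_{k+1}$, $\int(1+l/\bar z)^2=1$ and $\int(1+l/\bar z)^2/\bar z=\zeta_2-\frac12$.

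| $f$ | $\int f/\bar z$ | $\int f$ | $\int zf$ | $\int z^2f$ |
|---|---|---|---|---|
| $l\bar l$ | $\zeta_3$ | $2-\zeta_2$ | $1-\frac12\zeta_2$ | $\frac{71}{108}-\frac13\zeta_2$ |
| $l^2\bar l$ | $-\frac12\zeta_4$ | $2\zeta_2+2\zeta_3-6$ | $\frac12\zeta_2+\zeta_3-\frac{17}8$ | $\frac29\zeta_2+\frac23\zeta_3-\frac{131}{108}$ |
| $D$ | $\zeta_3$ | $\zeta_2-1$ | $\frac12\zeta_2-\frac58$ | $\frac13\zeta_2-\frac{49}{108}$ |
| $lD$ | $-\frac12\zeta_2^2$ | $3-\zeta_2-2\zeta_3$ | $\frac{23}{16}-\frac14\zeta_2-\zeta_3$ | $\frac{25}{27}-\frac19\zeta_2-\frac23\zeta_3$ |
| $\bar lD$ | $-\zeta_4$ | $3-2\zeta_2$ | $\frac{37}{16}-\frac32\zeta_2$ | $\frac{413}{216}-\frac{11}9\zeta_2$ |
| $T$ | $\zeta_4$ | $\zeta_3-\zeta_2+1$ | $\frac12\zeta_3-\frac34\zeta_2+\frac{13}{16}$ | $\frac13\zeta_3-\frac{11}{18}\zeta_2+\frac{449}{648}$ |
| $S$ | $\frac14\zeta_4$ | $\zeta_3-1$ | $\frac12\zeta_3-\frac9{16}$ | $\frac13\zeta_3-\frac{251}{648}$ |
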